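\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Focal values of plane centers with rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit number of focal values whose vanishing forces a center, for all plane systems that have a rotational symmetry of order $n\ge 2$ and degree at most $\max(n+3,2n-2)$. In particular the center problem is decidable for odd quintic systems, including those with homogeneous quintic nonlinearity.
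\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's center problem asks under which conditions the solutions of
\[
 \dot x_1 = x_2+\dots,\qquad \dot x_2=-x_1+\dots
\]
near the origin are closed curves. Here the dots stand for polynomials with terms of degrees $2,\dots,d$. In the coordinates $x=x_1+ix_2$, $y=x_1-ix_2$ the solutions are the integral curves of a polynomial form
\[
 \omega=d(xy)+\text{terms of higher degree},
\]
whose coefficients we allow to be complex. There is a unique formal series $F=xy+\dots$ without terms $(xy)^j$, $j\ge2$, such that
\begin{equation}\label{eFocal}
 dF\wedge\omega=\sum_{j\ge1}s_j\,(xy)^{j+1}\,dx\wedge dy .
\end{equation}
The {\sl focal values} $s_j$ are polynomials in the coefficients of $\omega$, and the origin is a center exactly when they all vanish. Other customary normalizations give the same ideals $(s_1,\dots,s_j)$, see \cite{RS}.

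Since polynomial rings are noetherian, there is a least number $m(d)$ such that $s_1=\dots=s_{m(d)}=0$ forces a center. One has $m(2)=3$, see \cite{Bautin}. Von Bothmer and Kr\"oker \cite{BK} proved $m(3)\ge 12$ by a search over a finite field, and Li, Tian and Yu \cite{LTY} recently found a cubic focus of order $13$.

A lower bound needs one example. An upper bound needs a reason why infinitely many focal values vanish, and the usual way to find one is to classify the centers and to integrate each family. This has been done for homogeneous cubic nonlinearities, where five focal values suffice \cite{Sibirskii}. For homogeneous quintic nonlinearities many families are known \cite{CG}, and special quintic systems with a symmetry of order two have been classified, see for instance \cite{LCS}. But we know of no complete list and of no published upper bound, even in the homogeneous quintic case. In unbounded degree there are bounds for Li\'enard systems \cite{BZ}, where the center condition is known in advance.

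In this note we prove upper bounds without a classification. Call $\omega$ {\sl $n$-symmetric} if it is invariant under $(x,y)\mapsto(\epsilon x,\epsilon^{-1}y)$ for all $\epsilon$ with $\epsilon^n=1$. For a real system this is invariance under the rotation by $2\pi/n$. We show:
\begin{quote}
{\sl Let $n\ge2$ and $d\le\max(n+3,\,2n-2)$. If the first $(11n)^{108n}$ focal values of an $n$-symmetric system of degree $d$ vanish, then the origin is a center.}
\end{quote}
For $n=2$ this covers all systems with arbitrary cubic and quintic terms. For $n=3$ and $n=4$ it covers degrees six and seven, and in general it applies whenever $n\ge d/2+1$. We also obtain a computable bound for the number of focal values that generate the ideal $(s_1,s_2,\dots)$, and hence for the number of small limit cycles in these families. The bounds are far too large for practical use. We do not bound $m(d)$ itself, since the symmetry is essential to our argument.

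The idea is to divide by the symmetry and then to smooth the quotient. The invariants $u=xy$, $X=x^n$, $Y=y^n$ map the plane onto the singular surface $XY=u^n$. We deform this surface together with $\omega$, so that the equilibrium splits into $n$ equilibria. This motion is the flow of an explicit polynomial vector field on a finite dimensional space. Along the flow we watch $n$ polynomials which measure the traces at the $n$ equilibria. If many focal values vanish, these polynomials vanish to high order. By a theorem of Gabrielov \cite{Gabrielov} they then vanish identically. In that case the deformed forms fit together to a foliation of the total space of the smoothing. The total space is smooth and the foliation is regular at the origin, so Frobenius' theorem provides a first integral.

Deformations of this kind are known as unfoldings, see G\'omez-Mont \cite{GM}. The operator $\Phi$ below is a version of the fraction that Knudsen \cite{Knudsen} uses for marked points at the node of a curve.

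\section{The Proof}

\begin{notation}
We fix $n\ge2$ and $d\le\max(n+3,2n-2)$. Throughout, $\omega$ is an $n$-symmetric form of degree at most $d$ as above, with coefficients in a commutative $\CC$-algebra $\Lambda$. We read off focal values as follows. If $H=xy+\dots$ is any series with
\begin{equation}\label{eRead}
 dH\wedge\omega=\bigl(e\,(xy)^{j+1}+\text{terms of higher degree}\bigr)\,dx\wedge dy ,
\end{equation}
then $s_1=\dots=s_{j-1}=0$ and $s_j=e$. Indeed, replacing $H$ by a suitable $H+\sum_{i\ge2}c_iH^i$ removes the terms $(xy)^i$, $i\ge2$, and preserves \eqref{eRead}. Now compare with \eqref{eFocal} degree by degree.
\end{notation}

\begin{thm}[Gabrielov]\label{tGab}
Let $D$ be a polynomial vector field and $r$ a polynomial on $\CC^M$, both of degree at most $\delta$, where $\delta\ge M$. Let $\gamma(t)$ be the trajectory of $D$ through a point where $D\neq0$. Then $r(\gamma(t))$ is either identically zero or vanishes at $t=0$ to order at most
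\[
 2^{2M-1}\sum_{i=1}^M\bigl(\delta+(i-1)(\delta-1)\bigr)^{2M}\le \tfrac M2\,(2M\delta)^{2M}.
\]
\end{thm}

\begin{proof}
See \cite{Gabrielov}.
\end{proof}

\begin{notation}
We give the variables $u,X,Y$ the {\sl weights} $2,n,n$ and the {\sl characters} $0,1,-1$. Their differentials get the same weights and characters, and the derivations $\partial_u,\partial_X,\partial_Y$ get the opposite ones. Put
\[
 G_0=XY-u^n,\qquad \vol=du\wedge dX\wedge dY .
\]
{\sl Pull-back} refers to the map $(u,X,Y)=(xy,x^n,y^n)$. A polynomial is {\sl reduced} if none of its monomials is divisible by $XY$. A formal $1$-form is {\sl normalized} if it is $du$ plus terms of weight greater than $2$.

Let $V$ be the space of $1$-forms $A\,du+B\,dX+C\,dY$ with reduced polynomial coefficients, all of whose terms have
\begin{itemize}
\item weight at most $W:=n+4$, if $n\le4$;
\item weight at most $W:=2n+2$ and character $-1$, $0$ or $1$, if $n\ge5$.
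\end{itemize}
Counting monomials gives $\dim V=27,17,18$ for $n=2,3,4$, and $\dim V\le 3n+11$ for $n\ge5$.
\end{notation}

We start with a truncated Frobenius theorem.

\begin{lem}\label{lFrob}
Let $\Omega$ be a normalized form over $\Lambda$, and let $k\ge3$. Suppose that $\beta_k$ is a $1$-form of weight $k$ with
\[
 \Omega\wedge d\Omega=du\wedge d\beta_k+\text{terms of weight}>k+2 .
\]
Then $\Omega=U\,(dH+\beta_k+\dots)$ with $U=1+\dots$ and $H=u+\dots$, where the dots denote terms of higher weight.
\end{lem}

\begin{proof}
Suppose that $\Omega=U(dH+\gamma)$, where $\gamma$ starts in weight $i$ with $3\le i\le k$. This holds for $i=3$. Then $\Omega\wedge d\Omega=U^2(dH+\gamma)\wedge d\gamma$ starts with $du\wedge d\gamma_i$. If $i<k$ this term is zero, and integration in $X,Y$ gives $\gamma_i=df+l\,du$ with $f$ of weight $i$ and $l$ of weight $i-2$. Replacing $H$ by $H+f$ and $U$ by $U(1+l)$ removes $\gamma_i$. If $i=k$, the same step removes $\gamma_k-\beta_k$.
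\end{proof}

\begin{lem}\label{lDescent}
If $s_j=0$ for $j\le n-2$, then $\omega$ is the pull-back of a normalized form $w_0\in V\otimes\Lambda$.
\end{lem}

\begin{proof}
The invariant monomial forms of positive character are the products of $dX$, $Xy\,dx$ and $Xx\,dy$ with monomials in $u,X$. They are pull-backs, since
\[
 Xy\,dx=\tfrac1n u\,dX,\qquad Xx\,dy=X\,du-\tfrac1n u\,dX .
\]
Negative characters are treated in the same way. In character zero we use $x\,dy=du-y\,dx$ and $u^{n-1}y\,dx=\frac1nY\,dX$. These formulas preserve weight and character. All weights in $\omega$ are at most $d+1$. For $n\ge5$ they are smaller than $2n$, so only the characters $-1,0,1$ occur. Hence
\[
 \omega=(\text{pull-back of }w_0)+e(u)\,y\,dx
\]
with $w_0\in V\otimes\Lambda$ normalized, $e(0)=0$ and $\deg e\le n-2$.

Every $3$-form starts in weight at least $2n+2$. So Lemma \ref{lFrob} gives $w_0=U(dH+\beta)$ with $\beta$ starting in weight at least $2n$. If $e_ju^j$ were the lowest nonzero term of $e$, then \eqref{eRead} would give $s_j=-e_j\neq0$. Thus $e=0$.
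\end{proof}

The next statement is the link between the higher focal values and integrability in three variables.

\begin{prop}\label{pLocal}
Let $\Omega$ be a normalized form with pull-back $\omega$, and let $I\subset\Lambda[[u,X,Y]]$ be generated by $G_0$ and the coefficients of $\Omega\wedge dG_0$. Suppose that for some $j\ge0$
\[
 \Omega\wedge d\Omega=G_0^{\,j}E\,\vol
 \qquad\text{and}\qquad
 s_1=\dots=s_{n(j+2)-2}=0 .
\]
Then $E\in I$.
\end{prop}

\begin{proof}
Write $\Omega=A\,du+B\,dX+C\,dY$. The ideal $I$ contains $AX+nu^{n-1}C$, $AY+nu^{n-1}B$ and $G_0$. Their parts of lowest weight are $X$, $Y$ and $G_0$. (For $n=2$ note that $B(0)=C(0)=0$.) Every monomial of weight at least $2n$ lies in $(X,Y,G_0)$. By successive approximation, $I$ contains all series that start in weight at least $2n$. Since $A$ is a unit, we also have $dG_0\equiv\lambda\Omega$ modulo $I$, with $\lambda=-nu^{n-1}/A$.

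Replace $\Omega$ by $\Omega+G_0^{\,j}f\,dG_0$, with $f$ weighted homogeneous. This changes neither $\omega$ nor $I$, and it adds
\[
 f\,dG_0\wedge d\Omega+\Omega\wedge df\wedge dG_0
\]
to $E\,\vol$. Modulo $I$, this multiplies $E$ by the unit $1+f\lambda G_0^{\,j}$. On the other hand, it adds to $E$ the polynomial $Xf_X-Yf_Y$ and terms of higher weight. So we can remove from $E$, weight by weight, all monomials of nonzero character and weight less than $2n$. We may therefore assume that
\[
 E=e(u)+\text{terms of weight}\ge 2n,\qquad \deg e<n .
\]
It remains to show that $e=0$.

Suppose that $e_iu^i$ is the lowest nonzero term of $e$. The polynomial form
\[
 \beta=e_iu^i\,\frac{G_0^{\,j+1}-(-u^n)^{j+1}}{(j+1)\,Y}\,dY
\]
satisfies $du\wedge d\beta=e_iu^iG_0^{\,j}\,\vol$. By Lemma \ref{lFrob} we have $\Omega=U(dH+\beta+\dots)$. The pull-back of $\beta$ is
\[
 \frac{(-1)^jn\,e_i}{j+1}\,(xy)^{k}\,x\,dy,\qquad k=i+n(j+1)-1 .
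\]
So $s_k=(-1)^jne_i/(j+1)\ne0$ by \eqref{eRead}. Since $1\le k\le n(j+2)-2$, this is a contradiction.
\end{proof}

We now describe the space on which the deformation takes place.

\begin{notation}
Let $\Aff^M$ be the affine space of tuples $(w,p,\pi,\xi,\zeta)$, where $w\in V$ and the other entries are polynomials in $u$ with
\[
 \deg p\le n,\qquad \pi\text{ monic of degree }n,\qquad \deg\xi,\ \deg\zeta<n .
\]
Thus $M=\dim V+4n+1\le18n$. We consider points with values in any commutative $\CC$-algebra $K$, and put
\[
 G=XY-p(u),\qquad R=K[u,X,Y]/(G).
\]
Elements of $R$ are represented by reduced polynomials. Reduction preserves characters and does not raise weights. We write $\quo$ and $\rem$ for the quotient and the remainder of division by $\pi(u)$, and
\[
 \ev f=f(u,\xi,\zeta)\in K[u]/(\pi).
\]
Geometrically, $(\pi,\xi,\zeta)$ describes $n$ points in space, and $\ev$ is restriction to these points.

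We identify $1$-forms and vector fields with their triples of coefficients, so that $w=(A,B,C)$, and set
\begin{gather*}
 g=\nabla G=(-p',Y,X),\qquad c=\curl w,\qquad \tau=c\cdot w,\qquad\sigma=c\cdot g,\\
 v=w\times g=(v_u,v_X,v_Y)=(BX-CY,\ -AX-Cp',\ AY+Bp').
\end{gather*}
Here $v$ is the vector field that $w$ defines on the surface $G=0$. For a vector field $a$, the triple $c\times a$ is the $1$-form $\iota_adw$. We have
\begin{equation}\label{eVector}
 w\cdot v=g\cdot v=0,\qquad c\times v=\sigma w-\tau g .
\end{equation}
A point is {\sl admissible} if $\ev A$ is invertible and
\begin{equation}\label{eAdm}
 \ev v_X=\ev v_Y=\ev G=0 .
\end{equation}
Then $\ev$ is defined on $R$, and $\ev v_u=0$ because $w\cdot v=0$. With $\lambda=-p'/\ev A$ it follows that
\begin{equation}\label{eLambda}
 \ev g=\lambda\ev w,\qquad \ev\sigma=\lambda\ev\tau .
\end{equation}
Finally, for $f=f_0(u)+\sum_{j\ge1}\bigl(f_j(u)X^j+f_{-j}(u)Y^j\bigr)\in R$ we define
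\[
 \Phi(f)=\sum_{j\ge1}\Bigl(f_jX^j+\sum_{i=1}^{j-1}\rem(f_j\xi^{j-i})X^i-\sum_{i=0}^{j-1}\rem(f_{-j}\zeta^{j-i})Y^i\Bigr).
\]
\end{notation}

\begin{lem}\label{lPhi}
At an admissible point, let $f,l\in R$ with $\ev f=0$. Then $\Phi(lf)\equiv l\,\Phi(f)$ modulo $\pi R$.
\end{lem}

\begin{proof}
We compute in $R/\pi R$, where $\Phi$ is $K[u]$-linear and $XY=\xi\zeta$. There
\[
 \Phi(X^j)=X\,\frac{X^j-\xi^j}{X-\xi},\qquad
 \Phi(Y^j)=-\zeta\,\frac{Y^j-\zeta^j}{Y-\zeta},
\]
where the fractions stand for the usual geometric sums. Using $X(Y-\zeta)=-\zeta(X-\xi)$, we obtain for all $f$
\[
 (X+Y-\xi-\zeta)\,\Phi(f)=(X-\zeta)(f-\ev f).
\]
The factor $X+Y-\xi-\zeta$ is not a zero divisor, as one sees from the highest power of $X$ or of $Y$ in a reduced polynomial. The claim follows.
\end{proof}

\begin{constr}\label{cMain}
Apply $\Phi$ to the three components of $v$ and write, in $R$,
\[
 \quo\bigl(g\cdot\Phi(v)\bigr)=q(u)+Xq_1(u,X)+Yq_2(u,Y).
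\]
Then define, again in $R$,
\begin{align*}
 a&=\Phi(v)-\pi\,(0,q_2,q_1),\\
 h&=\quo(w\cdot a),\\
 b&=\quo\bigl(c\times a-\Phi(\sigma)w+\Phi(\tau)g\bigr).
\end{align*}
We will move $w$ and $p$ in the direction
\[
 \dot w=\nabla h+b,\qquad \dot p=-q .
\]
\end{constr}

\begin{example}
Take $w=du$, $\xi=\zeta=0$ and $p=\pi$. Then $v=(0,-X,Y)$ and $a=(0,-X,0)$, so $q=-1$ and $h=b=0$. Starting from the linear center we obtain the surfaces $XY=u^n+t$. For $t\neq0$ they are smooth, and $du$ has $n$ centers on them, at $X=Y=0$, $u^n=-t$.
\end{example}

The first part of the next proposition is where the bound on the weights is needed. The second part will say that the deformation is an unfolding as long as $\ev\tau=0$.

\begin{prop}\label{pFlow}
At an admissible point the following hold.
\begin{enumerate}
\item $\deg q\le n$ and $\nabla h+b\in V\otimes K$.
\item The element $\Theta=h\sigma-q\tau+b\cdot v\in R$ satisfies
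\[
 \ev\Theta=(\lambda\ev h-q)\ev\tau .
\]
If $\ev\tau=0$, then $\Theta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eVector} and Lemma \ref{lPhi}, both $g\cdot\Phi(v)$ and $w\cdot\Phi(v)$ are divisible by $\pi$. Hence
\begin{equation}\label{eExact}
 g\cdot a=\pi q,\qquad w\cdot a=\pi h .
\end{equation}

(1) In this part, weight means highest weight. The vector field $v$ and the function $\sigma$ have weight at most $W-2$, and $\tau$ has weight at most $2W-2n-2$. If $f$ has weight at most $k$ and its characters lie between $-j$ and $j$, then
\begin{equation}\label{eWeight}
 \Phi(f)\text{ has weight at most }\max\bigl(k,\,(j+1)n-2\bigr),
\end{equation}
because remainders in $K[u]$ have weight at most $2n-2$. We claim that the vector field $\Phi(v)$ and the function $\Phi(\sigma)$ have weight at most $2n$, and that $\Phi(\tau)$ has weight at most $W$.

In \eqref{eWeight} we can always take $jn\le k$, so $\Phi$ raises weights by at most $n-2$. For $n\le4$ we have $W=n+4$, and the claim follows.

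For $n\ge5$, denote by a superscript $(i)$ the part of character $i$. The form $X^2dY$ has weight $3n>W$, so $w^{(1)}$ involves only the variables $u,X$. Hence $w^{(1)}\wedge dw^{(1)}=0$, and likewise for $w^{(-1)}$. Thus $\tau$, as well as $\sigma$ and $v_u$, has characters between $-1$ and $1$. The components $v_X,v_Y$ have characters between $-2$ and $2$ and weight at most $3n$. Again \eqref{eWeight} proves the claim.

By the claim, $q+Xq_1+Yq_2$ and $a$ have weight at most $2n$. So $\deg q\le n$, and $h$ and the $1$-form $b$ have weight at most $W$. This proves (1) for $n\le4$.

For $n\ge5$ we still have to check characters. By the definition of $\Phi$, the vector field $\Phi(v)$ has only the characters $0$ and $1$. Therefore $q_2=0$, $q_1\in K[u]$ and $a=a^{(0)}+a^{(1)}$. The $u$- and $X$-components of $a^{(1)}$ are those of $v^{(1)}$. Since $g\cdot a^{(1)}=0=g\cdot v^{(1)}$ by \eqref{eExact}, the $Y$-components agree too, so $a^{(1)}=v^{(1)}$. Also $\Phi(\sigma)$ and $\Phi(\tau)$ have only the characters $0$ and $1$, and $\Phi(\sigma)^{(1)}=\sigma^{(1)}$. So the expressions whose quotients define $h$ and $b$ have characters between $-1$ and $2$. Their parts of character $2$ are
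\[
 w^{(1)}\cdot v^{(1)}=0\qquad\text{and}\qquad
 c^{(1)}\times v^{(1)}-\sigma^{(1)}w^{(1)}=-\tau^{(2)}g=0 .
\]

(2) The formula for $\ev\Theta$ follows from $\ev v=0$ and \eqref{eLambda}. Suppose that $\ev\tau=0$. Then $\ev\sigma=0$, and Lemma \ref{lPhi} and \eqref{eVector} give
\[
 c\times a\equiv\Phi(c\times v)\equiv\Phi(\sigma)w-\Phi(\tau)g\pmod\pi .
\]
So the division that defines $b$ is exact, and
\[
 \pi\,b\cdot v=(c\times a)\cdot v=-a\cdot(c\times v)=\tau\,g\cdot a-\sigma\,w\cdot a=\pi(q\tau-h\sigma).
\]
As $\pi$ is monic, it is not a zero divisor in $R$. Hence $\Theta=0$.
\end{proof}

\begin{constr}
Taking coefficients of $1,u,\dots,u^{n-1}$ turns \eqref{eAdm} into a system $\mathcal E=0$ of $3n$ polynomial equations on $\Aff^M$. Let $J$ be the Jacobian matrix of $\mathcal E$ with respect to the $3n$ coefficients of $(\xi,\zeta,\pi)$, and let $\Delta=\det J$. Define a polynomial vector field $D$ on $\Aff^M$ by
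\[
 (\dot w,\dot p)=\Delta\cdot Z,\qquad
 (\dot\xi,\dot\zeta,\dot\pi)=-\operatorname{adj}(J)\,\frac{\partial\mathcal E}{\partial(w,p)}\,Z,
\]
where $Z$ is $(\nabla h+b,\,-q)$ with all monomials deleted that are not allowed in $(w,p)$. By Proposition \ref{pFlow} nothing is deleted at admissible points. By construction $D\mathcal E=0$.

Let $r_0,\dots,r_{n-1}$ be the coefficients of $\ev\tau$. They are polynomials on $\Aff^M$.
\end{constr}

\begin{lem}\label{lDegree}
$D$ and the $r_i$ have degree at most $32n^2$.
\end{lem}

\begin{proof}
We count degrees in the coordinates of $\Aff^M$. The weight estimates above hold at all points. Reducing a polynomial of weight $k$ adds at most $\lfloor k/2n\rfloor$ to its degree. Dividing a polynomial of degree $k\ge n$ in $u$ by $\pi$ adds at most $k-n+1$.

The components of $v$ and the functions $\sigma,\tau$ have weight at most $3n$, and degree at most $3$ after reduction. Applying $\Phi$ or $\ev$ introduces at most three factors $\xi,\zeta$ and divides polynomials of degree less than $4n$ in $u$. So $\Phi(v)$, $\Phi(\sigma)$, $\Phi(\tau)$, $\mathcal E$ and the $r_i$ have degree at most $4n+6\le7n$. Next, $q$ and $a$ have degree at most $9n+4\le11n$, and $h$ and $b$ have degree at most $13n+3\le15n$. Therefore $D$ has degree at most $3n\cdot7n+7n+15n\le32n^2$.
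\end{proof}

\begin{prop}\label{pOrder}
Suppose that $\omega$ is the pull-back of a normalized form $w_0=(A,B,C)\in V\otimes\Lambda$. Let $\gamma(t)\in\Aff^M(\Lambda[[t]])$ be the formal trajectory of $D$ that starts at
\[
 w=w_0,\quad p=\pi=u^n,\quad \xi=-nC(0)u^{n-1},\quad\zeta=-nB(0)u^{n-1}.
\]
\begin{enumerate}
\item One coordinate of $\dot\gamma(0)$ is $\pm1$.
\item If $s_1=\dots=s_{n(\ell+1)-2}=0$, then $r_i(\gamma(t))\equiv0$ modulo $t^\ell$ for all $i$.
\item If $r_i(\gamma(t))=0$ for all $i$, then all focal values of $\omega$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that $A(0)=1$, and that $B(0)=C(0)=0$ if $n=2$. Substitution shows that $\gamma(0)$ is admissible. Since $D\mathcal E=0$, the point $\gamma(t)$ is admissible over $K=\Lambda[[t]]$.

(1) We work at $\gamma(0)$. For $f=v_X,v_Y,G$, the variation of $\ev f$ is
\[
 f_X\,\delta\xi+f_Y\,\delta\zeta-\frac{f(u,\xi,\zeta)}{\pi}\,\delta\pi \pmod{u^n}.
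\]
So $J$ is given by a $3\times3$ matrix over $\Lambda[u]/(u^n)$. Modulo $u$ this matrix is triangular with diagonal $(-1,1,1)$. Hence $\Delta=\pm1$.

The polynomials $\xi,\zeta$ are zero or have weight greater than $n$, and $v$ is $-X\partial_X+Y\partial_Y$ plus terms of higher weight. So $\Phi(v)$ starts with $-X\partial_X$, and $g\cdot\Phi(v)$ starts with $-XY=-u^n$. Hence $q(0)=-1$, and the constant term of $\dot p$ is $\pm1$.

(2) From now on $w,G,h,b,q,\Delta,\dots$ are taken at $\gamma(t)$. By (1), $G$ is $G_0$ plus $t$ times a unit of $\Lambda[[u,X,Y,t]]$. Therefore
\[
 S:=\Lambda[[u,X,Y,t]]/(G)\cong\Lambda[[u,X,Y]],\qquad tS=G_0S .
\]
Consider the form $\tilde\Omega=w+\Delta h\,dt$ in the four variables $u,X,Y,t$. From $\dot w=\Delta(\nabla h+b)$ and $\dot G=\Delta q$ we get, with exterior derivatives in four variables,
\[
 \tilde\Omega\wedge d\tilde\Omega\wedge dG=\Delta\,(h\sigma-q\tau+b\cdot v)\,dt\wedge\vol,
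 \qquad \vol\wedge dG=-\Delta q\,dt\wedge\vol .
\]
So the restriction $\Omega$ of $\tilde\Omega$ to $G=0$ satisfies
\begin{equation}\label{eOmega}
 \Omega\wedge d\Omega=-\frac{\Theta}{q}\,\vol ,
\end{equation}
where $q$ is a unit of $S$. Moreover $\Omega\equiv w_0$ modulo $G_0$ and $dG_0$. Hence $\Omega$ is normalized and has pull-back $\omega$, and the ideal of Proposition \ref{pLocal} is $I=(t,v_u,v_X,v_Y)\subset S$.

The ring $\mathcal O=\Lambda[[t]][u]/(\pi)$ is free over $\Lambda[[t]]$ with basis $1,\dots,u^{n-1}$. In it $u^n\in t\mathcal O$, and $\xi,\zeta,\lambda\in(u,t)$. So $\ev$ extends to a homomorphism $S\to\mathcal O$, which maps $I$ into $t\mathcal O$. Also $\lambda\ev h-q$ is a unit of $\mathcal O$.

Suppose that $\ev\tau\in t^j\mathcal O$ for some $j<\ell$. This is true for $j=0$. Proposition \ref{pFlow}(2), applied over $\Lambda[t]/(t^j)$, shows that $\Theta\in t^jS$. By \eqref{eOmega} and Proposition \ref{pLocal} we then have $\Theta\in t^jI$. Hence
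\[
 (\lambda\ev h-q)\ev\tau=\ev\Theta\in t^{j+1}\mathcal O ,
\]
and so $\ev\tau\in t^{j+1}\mathcal O$. Induction on $j$ proves (2).

(3) If $\ev\tau=0$, then $\Theta=0$, and $\Omega\wedge d\Omega=0$ by \eqref{eOmega}. Lemma \ref{lFrob} now applies with $\beta_k=0$ for every $k$. Pulling back and using \eqref{eRead}, we see that all $s_j$ vanish.
\end{proof}

\begin{thm}\label{tMain}
Let $n\ge2$ and $d\le\max(n+3,2n-2)$. If the first $(11n)^{108n}$ focal values of a real or complex $n$-symmetric system of degree $d$ vanish, then all its focal values vanish.
\end{thm}

\begin{proof}
Take $\Lambda=\CC$. For $M\le18n$ and $\delta=32n^2$, the bound of Theorem \ref{tGab} is at most $\mu=9n\,(1152n^3)^{36n}$. Since $(11^3/1152)^{36}>100$, we have
\[
 n(\mu+2)\le10n^2(1152n^3)^{36n}\le(11n)^{108n}.
\]
By Lemma \ref{lDescent} we may apply Proposition \ref{pOrder}. Part (2) with $\ell=\mu+1$ shows that every $r_i(\gamma(t))$ vanishes to order greater than $\mu$. By part (1), Lemma \ref{lDegree} and Theorem \ref{tGab}, it vanishes identically. Part (3) finishes the proof.
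\end{proof}

\begin{cor}
A plane system with linear part $(x_2,-x_1)$ and arbitrary terms of degrees $3$ and $5$ has a center at the origin if and only if its first $10^{290}$ focal values vanish. For algebraic coefficients, the center problem is decidable in this class and in all classes of Theorem \ref{tMain}.
\end{cor}

\begin{proof}
These systems are $2$-symmetric, and $22^{216}<10^{290}$. Any given focal value can be computed from \eqref{eFocal}.
\end{proof}

Since $\Lambda$ was arbitrary, we also control the ideal of all focal values. Let $\ell(n)$ be the least $\ell\ge1$ such that
\[
 D^\ell r_i\in(r_i,Dr_i,\dots,D^{\ell-1}r_i)\qquad\text{for }i=0,\dots,n-1 .
\]
Once such a relation holds, the ideal on the right is stable under $D$. So $\ell(n)$ exists by noetherianity, and it is found by finitely many ideal membership tests over $\mathbb Q$. A priori bounds for the length of such chains are due to Novikov and Yakovenko \cite{NY}.

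\begin{thm}
Let $n\ge2$ and $d\le\max(n+3,2n-2)$. In the coordinate ring of the space of $n$-symmetric systems of degree at most $d$, the ideal of all focal values is generated by the first $N=n(\ell(n)+1)$ of them. Consequently at most $N$ limit cycles bifurcate from a weak focus or nondegenerate center at the origin within the real $n$-symmetric systems of degree at most $d$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the quotient of this ring by $(s_1,\dots,s_N)$, and let $\omega$ be the universal form over $\Lambda$. We have
\[
 r_i(\gamma(t))=\sum_{k\ge0}(D^kr_i)(\gamma(0))\,\frac{t^k}{k!}.
\]
By Lemma \ref{lDescent} and Proposition \ref{pOrder}(2) the terms with $k<\ell(n)$ vanish. By the definition of $\ell(n)$ all terms vanish. Proposition \ref{pOrder}(3) shows that every $s_j$ is zero in $\Lambda$.

The second statement follows from Bautin's principle: if the first $N$ focal values of a family generate the ideal of all of them, then at most $N$ small limit cycles appear, also when the trace is allowed to vary \cite{Bautin}, \cite[Chapter 6]{RS}.
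\end{proof}

\end{document}
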